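\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fix}{\mathrm{fix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Reflection positivity, convexity and outgoing subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeb and \'Olafsson showed that, for a reflection positive unitary
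one-parameter group with cyclic positive subspace, Osterwalder--Schrader
quantization preserves the space of fixed vectors, and that these vectors
are the only obstruction to an outgoing realization in the sense of Lax and
Phillips. We give an elementary proof of this theorem. Its main step is the
fact that a bounded convex sequence indexed by $\Z$ is constant.
We also obtain short proofs of their converse results on the dilation of a
hermitian contraction semigroup by constructing the dilation in outgoing form
from the start.
\end{abstract}

\section*{Introduction}

\textit{Reflection positivity} is the condition by which Osterwalder and
Schrader pass from euclidean time translations to a semigroup with a positive
Hamiltonian (\cite{OS73,GJ81}). In its abstract form it concerns a unitary
one-parameter group $(U_t)_{t\in\R}$ on a Hilbert space $\cE$, a subspace
$\cE_+$ preserved for $t\geq 0$, and a time reflection $\theta$ whose quadratic
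form is non-negative on $\cE_+$. This form defines a Hilbert space $\hat\cE$,
on which $U$ induces hermitian contractions $\hat U_t$.

The central structure theorem of Neeb and \'Olafsson
(\cite[Props.~3.8, 3.14]{NO15}; see also \cite[Ch.~4]{NO18}) links this setting
to scattering theory. If $\cE_+$ is cyclic, then the fixed vectors of $U$
correspond unitarily to those of $\hat U$, and they make up all of
$\bigcap_{t>0}U_t\cE_+$. In their absence, $U$ is therefore the translation
group on a space $L^2(\R,\cM)$, with $\cE_+=L^2(\R_+,\cM)$.
This normal form is the setting for later work on Hankel operators and
standard subspaces (\cite{ANS22,ANS26}).
The purpose of this note is to give a simpler proof of the theorem, under the
same hypotheses.

In Section~\ref{sec:1} we compute the second differences of the sequence
$\la\theta U_{nh}v,U_{nh}v\ra$. They are squared norms in $\hat\cE$, so the
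sequence is convex as long as the orbit of $v$ stays in $\cE_+$.
For $n\geq 0$, this is an additive form of the classical multiple reflection
argument (\cite{OS73,GJ81}), and it shows that $\hat U_h$ is a contraction.
The point is to use the same identity for all $n\in\Z$, where boundedness
forces the second differences to vanish.

Section~\ref{sec:2} contains the structure theorem (Theorem~\ref{thm:main}).
The proof in \cite{NO15} applies the mean ergodic theorem on $\cE$ and on
$\hat\cE$ and quantizes the ergodic projection. It then builds an auxiliary
reflection positive space from $\bigcap_{t>0}U_t\cE_+$, determines the spectrum
of the quantized operators on that space, and lifts the result back to $\cE$.
Closely related facts on the unitary part of an isometry with an injective
positive Hankel operator were proved by Niemiec \cite[Thm.~2.2]{Ni20} and
Martin \cite[Prop.~1]{Ma22}, using the Wold decomposition and operator square
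roots. Our proof needs none of these tools. Each of the three assertions on
fixed vectors takes a few lines of computation with scalar products.

The passage from an outgoing subspace to $L^2(\R,\cM)$ is the classical
Lax--Phillips Theorem (\cite{LP64,LP67,Sin61}), which is quoted in \cite{NO15}.
If one quotes it, the proof is complete at the end of Section~\ref{sec:2}.
To make the note self-contained, we derive it in Section~\ref{sec:3} from an
explicit dilation.

In Section~\ref{sec:4} the same dilation yields the converse results
\cite[Props.~4.1, 4.2(iii), 4.4]{NO15}: existence and uniqueness of the
time-zero euclidean realization of a hermitian contraction semigroup, its
outgoing realization, and the description of $\cE_+$ by a support condition.
In \cite{NO15} the outgoing realization comes last and depends on the support
condition, on maximal $\theta$-positive subspaces, on a decomposition into
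cyclic subspaces and on a Hardy space computation. Here it comes first, and
the support condition follows from a linear differential equation of first
order. We do not revisit the Markov condition or the applications to Lie
groups treated in \cite{NO15}.

\tableofcontents

\subsection*{Notation and terminology}

Hilbert spaces are complex and need not be separable. One-parameter groups
and semigroups are strongly continuous, and vector-valued functions are
strongly measurable. A subspace is \textit{cyclic} for $U$ if its translates
under $U$ span a dense subspace. We put $\R_+=\,]0,\infty[$ and regard
$L^2(\R_+,\cH)$ as a subspace of $L^2(\R,\cH)$. On the latter space we use the
translations and the Fourier transform
\[ (L_tf)(x)=f(x-t),\qquad
(\cF f)(p)=\frac{1}{\sqrt{2\pi}}\int_\R e^{-ipx}f(x)\,dx .\]
The orthogonal projection onto $\cE_+$ is always called $P$.
References to \cite{NO15} follow the numbering of the arXiv version.

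\section{Convexity along orbits}
\label{sec:1}

In this section we fix the setting and prove the one lemma on which the
structure theorem rests.

\begin{defn}
Let $\theta$ be a unitary involution of the Hilbert space $\cE$ and put
$[v,w]:=\la\theta v,w\ra$. If $\cE_+\subseteq\cE$ is a closed subspace on which
this hermitian form is positive semidefinite, then $(\cE,\cE_+,\theta)$ is a
\textit{reflection positive Hilbert space}. Dividing $\cE_+$ by the null vectors
and completing, we obtain a Hilbert space $\hat\cE$ and a contraction
$q\colon\cE_+\to\hat\cE$ with dense range and $\la qv,qw\ra=[v,w]$.
It is isometric on $\cE_0:=\{v\in\cE_+\colon\theta v=v\}$.

A unitary one-parameter group $U$ on $\cE$ is \textit{reflection positive} if
$U_t\cE_+\subseteq\cE_+$ for $t\geq0$ and $\theta U_t\theta=U_{-t}$ for
$t\in\R$. Its space of fixed vectors is denoted $\cE_\fix$, and we put
\[ \cE_\infty:=\bigcap_{t>0}U_t\cE_+
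=\{v\in\cE\colon U_tv\in\cE_+\text{ for all }t\in\R\}.\]
\end{defn}

If $v$ and $\theta v$ both lie in $\cE_+$, then $w:=v-\theta v$ satisfies
$0\leq[w,w]=-\|w\|^2$. Hence
\begin{equation}\label{eq:e0}
\cE_0=\cE_+\cap\theta\cE_+ .
\end{equation}
The relation $\theta U_t\theta=U_{-t}$ means that
\begin{equation}\label{eq:sym}
[U_tv,w]=[v,U_tw]\quad\text{ for }\quad v,w\in\cE,\ t\in\R .
\end{equation}

\begin{lem}\label{lem:convex}
If $U$ is reflection positive and $h>0$, then the following hold:
\begin{description}
\item[\rm(i)] $\|qU_hv\|\leq\|qv\|$ for $v\in\cE_+$.
\item[\rm(ii)] $qU_{2h}v=qv$ for $v\in\cE_\infty$.
\end{description}
\end{lem}

\begin{proof}
For $n\in\Z$, put $v_n:=U_{nh}v$, $a_n:=[v_n,v_n]$ and $d_n:=a_{n+1}-a_n$.
Then $|a_n|\leq\|v\|^2$. By \eqref{eq:sym} we have $[v_{n+1},v_{n-1}]=a_n$,
so that
\begin{equation}\label{eq:convex}
d_n-d_{n-1}=a_{n+1}-2a_n+a_{n-1}=[v_{n+1}-v_{n-1},\,v_{n+1}-v_{n-1}].
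\end{equation}

(i) The right hand side is non-negative for $n\geq1$, so that
$d_0\leq d_1\leq\cdots$. As $(a_n)$ is bounded, $d_0\leq0$. This is the
assertion.

(ii) Now all $v_n$ lie in $\cE_+$, so that $(d_n)_{n\in\Z}$ is non-decreasing.
A positive term would force $a_n\to\infty$ for $n\to\infty$, and a negative
term would force $a_n\to\infty$ for $n\to-\infty$. Thus all $d_n$ vanish, and
\eqref{eq:convex} for $n=1$ reads $\|q(U_{2h}v-v)\|^2=0$.
\end{proof}

By (i), the relation $\hat U_tqv=qU_tv$ defines a semigroup
$(\hat U_t)_{t\geq0}$ of contractions on $\hat\cE$. These are hermitian by
\eqref{eq:sym}, and $\|\hat U_tqv-qv\|\leq\|U_tv-v\|$ gives strong continuity.
We write $\hat\cE_\fix$ for the space of vectors fixed by all $\hat U_t$.

\section{Fixed vectors and outgoing subspaces}
\label{sec:2}

We now come to the theorem of Neeb and \'Olafsson. A closed subspace $\cE_+$
is called \textit{outgoing} for a unitary one-parameter group $U$ if it is
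cyclic, invariant under $U_t$ for $t\geq0$, and
$\bigcap_{t>0}U_t\cE_+=\{0\}$. An \textit{outgoing realization} is a unitary
operator $W\colon\cE\to L^2(\R,\cM)$, for some Hilbert space $\cM$, with
$WU_t=L_tW$ for $t\in\R$ and $W\cE_+=L^2(\R_+,\cM)$.

\begin{thm}\label{thm:main}
{\rm(\cite[Props.~3.8, 3.14]{NO15})}
If $U$ is reflection positive on $(\cE,\cE_+,\theta)$ and $\cE_+$ is cyclic,
then the following hold:
\begin{description}
\item[\rm(a)] $\cE_\fix\subseteq\cE_0$.
\item[\rm(b)] $q$ maps $\cE_\fix$ unitarily onto $\hat\cE_\fix$.
\item[\rm(c)] $\cE_\fix=\cE_\infty$.
\item[\rm(d)] If $\cE_\fix=\{0\}$, then $\cE_+$ is outgoing, and there is an
outgoing realization $\cE\to L^2(\R,\cM)$, unique up to a unitary isomorphism
of $\cM$.
\end{description}
\end{thm}

\begin{proof}
(a) The subspaces $U_{-t}\cE_+$ increase with $t$ and have dense union.
For $v\in\cE_\fix$ we therefore have
\[ \dist(v,\cE_+)=\dist(v,U_{-t}\cE_+)\to0\quad\text{ for }\quad t\to\infty,\]
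so that $v\in\cE_+$. Since $\theta v$ is also fixed, \eqref{eq:e0} gives
$v\in\cE_0$.

(b) By (a), $q$ maps $\cE_\fix$ isometrically onto a closed subspace of
$\hat\cE_\fix$. Let $\xi\in\hat\cE_\fix$ be orthogonal to this subspace and put
$v:=q^*\xi\in\cE_+$. For $t\geq0$,
\[ \la U_tv,v\ra=\la\hat U_tqv,\xi\ra=\la qv,\xi\ra=\|v\|^2 ,\]
and hence $\|U_tv-v\|^2=0$. Thus $v\in\cE_\fix$, and the choice of $\xi$ gives
$\|v\|^2=\la qv,\xi\ra=0$. As $q$ has dense range, $\xi=0$.

(c) From (a) we get $\cE_\fix\subseteq\cE_\infty$. Conversely, let
$v\in\cE_\infty$, $t>0$ and $w:=U_tv-v$. For every $s\in\R$,
Lemma~\ref{lem:convex}(ii), applied to $U_sv$ and $h=t/2$, shows that
$qU_sw=0$. Therefore
\[ \la\theta w,U_su\ra=[U_sw,u]=\la qU_sw,qu\ra=0
\quad\text{ for }\quad s\in\R,\ u\in\cE_+ .\]
Since $\cE_+$ is cyclic, $w=0$.

(d) By (c), $\cE_+$ is outgoing. The rest is the Lax--Phillips Theorem,
proved in Proposition~\ref{prop:lp} below.
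\end{proof}

\begin{rem}
The proofs of (a)--(c) use neither the continuity of $U$ nor complex scalars.
The argument for (b) adapts the familiar proof that a contraction and its
adjoint have the same fixed vectors (cf.\ \cite[Ch.~I]{SzNBK10}).
\end{rem}

\section{Dilations by translations}
\label{sec:3}

This section is independent of the preceding two and involves no reflection.
Its ingredients are classical. The embedding in Lemma~\ref{lem:model} is the
translation representation of \cite{LP81} for a hermitian semigroup, known in
probability as the moving average representation of the Ornstein--Uhlenbeck
process. Its scalar kernel also appears in \cite[Ex.~4.6]{NO15}.
The space $\cM$ in Proposition~\ref{prop:lp} is the deficiency space used in
the approach to isometric semigroups by the Cayley transform
(cf.\ \cite{Co47,LP67,SzNBK10}).

\subsection{The dilation of a hermitian semigroup}

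Let $C_t=e^{-tA}$, $t\geq0$, be a semigroup of hermitian contractions on $\cH$,
where $A\geq0$ is selfadjoint.

\begin{defn}
By a \textit{dilation} $(\cE,\cE_+,U,j)$ of $C$ we mean a unitary one-parameter
group $U$ on a Hilbert space $\cE$, a closed subspace $\cE_+$ invariant under
$U_t$ for $t\geq0$, and an isometry $j\colon\cH\to\cE$ with cyclic range
contained in $\cE_+$, such that
\begin{equation}\label{eq:dil}
PU_{-t}j=jC_t\quad\text{ for }\quad t\geq0 .
\end{equation}
\end{defn}

\begin{lem}\label{lem:unique}
Every dilation of $C$ has the following properties:
\begin{description}
\item[\rm(i)] $j^*U_tj=C_{|t|}$ for $t\in\R$.
\item[\rm(ii)] $\cE_+$ is the closed span of the subspaces $U_tj\cH$, $t\geq0$.
\item[\rm(iii)] For any other dilation $(\cE',\cE'_+,U',j')$ of $C$, there is a
unitary $W\colon\cE\to\cE'$ with $Wj=j'$, $WU_t=U'_tW$ and $W\cE_+=\cE'_+$.
\end{description}
\end{lem}

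\begin{proof}
(i) Apply $j^*=j^*P$ to \eqref{eq:dil} and take adjoints.

(ii) The vectors $PU_tjv$ span a dense subspace of $\cE_+$. They equal $U_tjv$
for $t\geq0$ and $jC_{|t|}v$ for $t\leq0$.

(iii) By (i), $\la U_sjv,U_tjw\ra=\la C_{|s-t|}v,w\ra$ in every dilation.
Hence $U_tjv\mapsto U'_tj'v$ extends to a unitary intertwiner, which maps
$\cE_+$ onto $\cE'_+$ by (ii).
\end{proof}

\begin{lem}\label{lem:model}
Suppose that $\ker A=\{0\}$. For $v\in\cH$, put
\[ (j_Av)(x):=\sqrt{2A}\,e^{-xA}v\quad\text{ for }x>0,\qquad
(j_Av)(x):=0\quad\text{ for }x\leq0 .\]
Then $(L^2(\R,\cH),L^2(\R_+,\cH),L,j_A)$ is a dilation of $C$.
\end{lem}

\begin{proof}
The operators $K(x):=\sqrt{2A}\,e^{-xA}$, $x>0$, are bounded, hermitian and
injective, and they depend norm continuously on $x$. Since
$\int_0^\infty2\lambda e^{-2\lambda x}\,dx=1$ for $\lambda>0$, the Spectral
Theorem shows that $j_A$ is isometric. The relation $K(x+t)=K(x)C_t$ gives
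\eqref{eq:dil}, and also
\[ L_aj_AC_av-L_bj_AC_bv=\chi_{]a,b]}\cdot j_Av\quad\text{ for }\quad 0<a<b.\]
If $f$ is orthogonal to all translates of $j_A\cH$, it follows that
$\int_a^bK(x)f(x)\,dx=0$ whenever $0<a<b$. Hence $K(x)f(x)=0$, and thus
$f(x)=0$, for almost every $x>0$. The same applies to all translates of $f$,
so that $f=0$.
\end{proof}

\subsection{The Lax--Phillips Theorem}

It remains to see that an outgoing subspace comes from a dilation of the
scalar semigroup $e^{-t}\1$.

\begin{prop}\label{prop:lp}
{\rm(\cite[Thm.~1]{LP64})}
If $\cE_+$ is outgoing for $U$, then there is an outgoing realization
$W\colon\cE\to L^2(\R,\cM)$. Every other one, $W'\colon\cE\to L^2(\R,\cM')$,
has the form $W'f=V\circ(Wf)$ for a unitary $V\colon\cM\to\cM'$.
\end{prop}

\begin{proof}
Consider the closed subspace
\[ \cM:=\{m\in\cE_+\colon PU_{-t}m=e^{-t}m\text{ for all }t\geq0\}.\]
The span of its translates is invariant under $U$ and $P$, and hence so is its
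orthogonal complement $\cZ$. We claim that $\cZ=\{0\}$.

Let $R:=\int_0^\infty e^{-s}U_s\,ds$ be the resolvent at $1$ of the generator
of $U$. It preserves $\cZ$ and $\cE_+$. For $u\perp\cE_+$, $w\in\cE_+$ and
$t\geq0$, we have
\[ \la U_{-t}PRu,w\ra=\la Ru,U_tw\ra
=\int_0^\infty e^{-s}\la u,U_{t-s}w\ra\,ds=e^{-t}\la Ru,w\ra \]
because the integrand vanishes for $s\leq t$. This means that $PRu\in\cM$.
Thus $PR(\1-P)$ maps $\cZ$ into $\cZ\cap\cM=\{0\}$. Since also $(\1-P)RP=0$,
the restriction of $P$ to $\cZ$ commutes with the resolvent, and therefore with
the group. It follows that $P\cZ$ is a $U$-invariant subspace of $\cE_+$,
hence contained in $\bigcap_{t>0}U_t\cE_+=\{0\}$. So the invariant subspace
$\cZ$ is orthogonal to the cyclic subspace $\cE_+$, and the claim follows.

The inclusion of $\cM$ in $\cE$ now defines a dilation of $e^{-t}\1$.
Lemmas~\ref{lem:unique}(iii) and \ref{lem:model}, with $A=\1$, provide an
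outgoing realization $W$ with $Wm=j_{\1}m$ for $m\in\cM$.

For uniqueness, note that $W'\cM$ consists of those $f\in L^2(\R_+,\cM')$
which satisfy, for each $t\geq0$, the relation $f(x+t)=e^{-t}f(x)$ almost
everywhere on $\R_+$. This says that $e^xf(x)$ is constant on $\R_+$, so that
$W'\cM=j_{\1}\cM'$. Hence $W'm=j_{\1}Vm$ for a unitary $V\colon\cM\to\cM'$.
The asserted formula then holds for all vectors $U_tm$, and these are total.
\end{proof}

\section{Euclidean realizations of hermitian semigroups}
\label{sec:4}

In this section we add a reflection to the dilation of $C_t=e^{-tA}$.
A \textit{euclidean realization} of $C$ is a reflection positive one-parameter
group together with a unitary identification of $(\hat U,\hat\cE)$ with
$(C,\cH)$.

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:real}
{\rm(\cite[Prop.~4.1]{NO15})}
Every hermitian contraction semigroup $C$ has a euclidean realization in which
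$\cE_0$ is cyclic and $q(\cE_0)=\cH$. Up to unitary equivalence, the only such
realization is the dilation of $C$ with the reflection
\begin{equation}\label{eq:theta}
\theta U_tjv=U_{-t}jv\quad\text{ for }\quad t\in\R,\ v\in\cH .
\end{equation}
It satisfies $\cE_0=j\cH$ and $q=j^*|_{\cE_+}$.
\end{prop}

\begin{proof}
A dilation exists: take the direct sum of the one from Lemma~\ref{lem:model}
for $(\ker A)^\perp$ and the trivial one, with $\cE=\cE_+=\ker A$ and $U_t=\1$,
for $\ker A$. The scalar products
$\la U_sjv,U_tjw\ra=\la C_{|s-t|}v,w\ra$ are invariant under
$(s,t)\mapsto(-s,-t)$. Hence \eqref{eq:theta} defines a unitary involution with
$\theta U_t\theta=U_{-t}$. For $s,t\geq0$ we have
\[ [U_sjv,U_tjw]=\la C_{s+t}v,w\ra=\la C_sv,C_tw\ra
=\la j^*U_sjv,j^*U_tjw\ra .\]
By Lemma~\ref{lem:unique}(ii), $[f,g]=\la j^*f,j^*g\ra$ for all $f,g\in\cE_+$.
Thus $U$ is reflection positive, with $\hat\cE=\cH$, $q=j^*|_{\cE_+}$ and
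$\hat U_t=j^*U_tj=C_t$. As $q$ is injective on $\cE_0$ and maps
$j\cH\subseteq\cE_0$ onto $\cH$, we get $\cE_0=j\cH$.

Conversely, given a realization with the two stated properties, put
$j:=(q|_{\cE_0})^{-1}$. Then \eqref{eq:theta} holds because $\theta j=j$.
For $t\geq0$, $v\in\cH$ and $u\in\cE_+$, we obtain
\[ \la U_{-t}jv,u\ra=[U_tjv,u]=\la C_tv,qu\ra=[jC_tv,u]=\la jC_tv,u\ra .\]
This is \eqref{eq:dil}. Now Lemma~\ref{lem:unique}(iii) gives the equivalence,
and it intertwines the reflections by \eqref{eq:theta}.
\end{proof}

\subsection{The spectral picture}

Assume that $\ker A=\{0\}$. For $p\neq0$, consider the bounded operators
\[ T(p):=\frac{1}{\sqrt\pi}\sqrt A\,(A+ip)^{-1},\qquad
Q(p):=T(p)^*T(p)=\frac1\pi A(A^2+p^2)^{-1}.\]
The model used in \cite{NO15} is the Hilbert space $\cE:=L^2(\R,Q;\cH)$ obtained
by completion from the functions $f\colon\R\to\cH$ with
$\|f\|^2:=\int_\R\la Q(p)f(p),f(p)\ra\,dp<\infty$. It carries the operators
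\[ (U_tf)(p)=e^{-itp}f(p),\qquad(\theta f)(p)=f(-p).\]
Since $\int_\R Q(p)\,dp=\1$ weakly, the inclusion $j\colon\cH\to\cE$ of the
constant functions is isometric. Let $\cE_+$ be the closed span of the
subspaces $U_tj\cH$, $t\geq0$. Pointwise multiplication by $T(p)$ defines an
isometry $T\colon\cE\to L^2(\R,\cH)$.

For $0<a<b<\infty$, the spectral projection $\Pi_{a,b}:=\chi_{[a,b]}(A)$ acts
pointwise on $\cE$ and on $L^2(\R,\cH)$. On $\Pi_{a,b}\cH$, the operator $Q(p)$
lies between two fixed positive multiples of $(1+p^2)^{-1}\1$. The elements of
$\Pi_{a,b}\cE$ are therefore functions defining tempered distributions. For a
closed set $F\subseteq\R$, we can thus put
\[ \cE_F:=\{f\in\cE\colon\supp(\cF^{-1}\Pi_{a,b}f)\subseteq F
\text{ whenever }0<a<b<\infty\}.\]

\begin{prop}
{\rm(\cite[Props.~4.2(iii), 4.4]{NO15})}
With this notation, the following hold:
\begin{description}
\item[\rm(i)] $(\cE,\cE_+,\theta,U)$ is the euclidean realization from
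Proposition~{\rm\ref{prop:real}}, and $S:=\cF^{-1}T\colon\cE\to L^2(\R,\cH)$ is
an outgoing realization.
\item[\rm(ii)] $\cE_+=\cE_{[0,\infty[}$ and $\cE_0=\cE_{\{0\}}$.
\end{description}
\end{prop}

\begin{proof}
(i) The map $S$ is an isometry with $SU_t=L_tS$. For $v\in\Pi_{a,b}\cH$,
\[ (\cF j_Av)(p)=\frac{1}{\sqrt{2\pi}}\int_0^\infty\sqrt{2A}\,e^{-x(A+ip)}v\,dx
=T(p)v .\]
Such vectors are dense in $\cH$, so that $Sj=j_A$. By Lemma~\ref{lem:model},
$S$ is surjective, and by Lemma~\ref{lem:unique}(ii), it maps $\cE_+$ onto
$L^2(\R_+,\cH)$. Hence $(\cE,\cE_+,U,j)$ is a dilation, and $\theta$ satisfies
\eqref{eq:theta} by definition.

(ii) Let $f\in\cE$ and $g:=\Pi_{a,b}Sf=S\Pi_{a,b}f$. Then
$(ip+A)\cF g=\pi^{-1/2}\sqrt A\,\Pi_{a,b}f$, which means that
\[ g'+Ag=\pi^{-1/2}\sqrt A\,\cF^{-1}\Pi_{a,b}f \]
in the sense of distributions. On $\Pi_{a,b}\cH$ the operator $A$ is bounded
and invertible. Therefore $\cF^{-1}\Pi_{a,b}f$ vanishes on $]-\infty,0[$ if and
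only if $g(x)=e^{-xA}c$ on this half-line for some $c\in\Pi_{a,b}\cH$.
As $g$ is square integrable and $\|e^{-xA}c\|\geq\|c\|$ for $x<0$, this happens
if and only if $g$ vanishes there. Letting $a\to0$ and $b\to\infty$, we see
that $f\in\cE_{[0,\infty[}$ is equivalent to $Sf\in L^2(\R_+,\cH)$, that is, to
$f\in\cE_+$. Finally, $\theta\cE_F=\cE_{-F}$ and \eqref{eq:e0} give
\[ \cE_{\{0\}}=\cE_{[0,\infty[}\cap\cE_{]-\infty,0]}
=\cE_+\cap\theta\cE_+=\cE_0 .\qedhere\]
\end{proof}

\end{document}
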